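# AVERAGE-CASE COMPLETENESS OF THE CONJUGACY PROBLEM IN A FINITELY PRESENTED GROUP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finitely presented group in which the conjugacy problem for uniformly random words is complete in the sense of Levin's average-case theory. Every recursively enumerable language reduces to it, and its version with polynomially bounded witnesses is complete for NP on average. In this group every algorithm for the conjugacy problem fails on a set of positive upper density, even if wrong answers are allowed. The word and membership problems cannot behave in this way in any group.

**Contents**

1. Motivation
2. Decision problems and average-case complexity
3. Main results
4. Random walks on an affine group
5. The group $G$
6. Pictures over $G$
7. The Conjugacy problem
8. Some general observations on the Word and Membership problems

## 1. Motivation

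Kapovich, Myasnikov, Schupp and Shpilrain [12] explained why the classical decision problems of group theory are so often easy in experiments. In a large class of groups a random instance has the answer "no", and a quotient certifies this in linear time. They raised the problem of finding groups in which random instances are hard. They also noted that cryptography depends on the witness versions of these problems, which their method does not reach.

The lower bounds of Gilman, Miasnikov and Osin [8] and of Myasnikov and Osin [16] concern algorithms that must never be wrong. In that sense a problem can be hard although the guess "no" is almost always right. A stronger requirement is that even an algorithm which may guess should fail often. Jockusch and Schupp [11] call such a problem not *coarsely computable*. For this, both answers must be common among random inputs.

For problems in NP, the standard evidence of hardness on random inputs is completeness in Levin's sense [14, 2]. Wang [21] and Blass and Gurevich [4] found complete problems of a group-theoretic kind. In their examples the instance includes a presentation or a list of transformations, together with a bound on the number of steps. Miasnikov and Ushakov [17] proved a generic-case analogue for the bounded halting problem, and Gilman [7] obtained sampleable hard instances of a word problem. To our knowledge, no completeness result was known for one of Dehn's problems, in a fixed finitely presented group, with uniformly random words as input. We prove one here.

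The construction starts from a virtually metabelian group $Q$ in which a random word $w$ has a fixed order $p$ with probability bounded below. The image of $w$ in $Q$ carries a long message. We impose the relation $w^p=1$, and make $w$ conjugate to a fixed element, exactly when this message is accepted by a Turing machine. To derive these relations from finitely many, we cut each one into small cells and distribute the cells among finitely many Higman embeddings. The new generators are then set equal to long words in the old ones. Most of the work is to show that this last step creates no unwanted relations.

We use the quantitative Higman theorem of Birget, Ol'shanskii, Rips and Sapir [3]. The counting in Section 6 is modelled on Ol'shanskii's graded diagrams [18]. Making elements conjugate and then absorbing the new generators is an idea used by Osin [20] for infinitely presented groups. Groups in which random words satisfy $w^p=1$ are studied in [1, 9]. A different way of deriving infinitely many periodic relations from finitely many appears in [19]; we do not use it.

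## 2. Decision problems and average-case complexity

**Convention 2.1.** Fix a finite presentation $G=\langle X\mid\mathcal R\rangle$. A *word* is a word over $X^{\pm}=X\cup X^{-1}$, not necessarily reduced. Let $B_N$ be the set of pairs of words of total length at most $N$. As in [12], a random instance of the conjugacy problem is a uniform element of $B_N$. The *upper density* of a set $S$ of pairs is $\limsup|S\cap B_N|/|B_N|$, and $S$ is *generic* if this ratio tends to 1.

Let $CP$ be the set of pairs that are conjugate in $G$. A *witness* for $(w_1,w_2)$ is a word $g$ together with a van Kampen diagram for $gw_1g^{-1}w_2^{-1}$. Its *size* is $|g|$ plus the area of the diagram. Let $CP_d$ be the set of pairs with a witness of size at most $(|w_1|+|w_2|)^d$. Then $CP_d$ is in NP.

**Definition 2.2** (Dominated reduction). Let $A\subseteq\{0,1\}^*$ and let $\mathcal D$ be a set of pairs. A *dominated reduction* from $A$ to $\mathcal D$ is a randomized algorithm that runs in expected polynomial time and maps each $\omega\in\{0,1\}^k$ to a pair in $B_{N(k)}$, where $N(k)$ is polynomially bounded. We require that:

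1. the output lies in $\mathcal D$ if and only if $\omega\in A$;
2. for uniformly random $\omega$, no pair is output with probability above $\mathrm{poly}(k)/|B_{N(k)}|$.

A *heuristic scheme* for a problem is a randomized algorithm which, for any given $\eta>0$, errs on a random instance with probability at most $\eta$ and runs in time polynomial in the size and in $1/\eta$. A dominated reduction turns a heuristic scheme for $\mathcal D$ into one for $A$ with the uniform distribution.

## 3. Main results

**Theorem A.** *There are a finitely presented group $G=\langle X\mid\mathcal R\rangle$ and an integer $d$ with the following properties.*

1. *Every recursively enumerable language has a dominated reduction to $CP$.*
2. *Every language in NP has a dominated reduction to $CP$ which is at the same time a reduction to $CP_d$.*

Thus positive instances of an NP problem go to pairs with short witnesses, and negative instances go to pairs that are not conjugate at all.

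**Corollary 3.1.** *The problem $CP_d$ for uniformly random pairs is complete for NP on average. If it has a heuristic scheme, then so does every NP language under every polynomial-time samplable distribution.*

*Proof.* Theorem A gives a scheme for every NP language under the uniform distribution. By the theorem of Impagliazzo and Levin [10] (see also [5]), this implies the same for all samplable distributions. □

**Theorem B.** *For the same $G$ and $X$ there is $\delta>0$ such that every partial algorithm for $CP$ gives a wrong answer, or no answer, on a set of upper density at least $\delta$. In particular, no algorithm is correct on a generic set.*

**Example 3.2.** The group $G$ has a subgroup of finite index that maps onto $\mathbb Z^2$. By [12, Theorem A], its word problem is therefore generically solvable in linear time. By [12, Theorem C], the same holds for the conjugacy problem of any non-cyclic group with infinite abelianization. Theorem B shows that this hypothesis cannot be moved to a subgroup of index three, however much time and however many errors of density zero are allowed.

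Among the three problems of [12], only the conjugacy problem can be hard in these senses.

**Theorem C.** *Let $\Gamma$ be a group with a finite generating set $X$, and let $\Gamma_0\le\Gamma$. For all $n$ and $\eta>0$ there is a finite automaton with at most $(n+1)^2/\eta+1$ states that decides membership in $\Gamma_0$ correctly for all but a fraction $\eta$ of the words of length $n$.*

These results have some limitations. They concern one generating set, and $\delta$ is very small. The hard instances are placed in an infinite family of ranges of lengths, polynomially spaced. We do not know whether the word problem of $G$ is decidable.

## 4. Random walks on an affine group

**Convention 4.1.** Put $\varepsilon=10^{-3}$ and $p=(10^4)!$. Let $\ell\equiv1\pmod p$ be a prime, larger than $6^p$ and large enough for Lemma 4.3. Let $\zeta\in\mathbb F_\ell$ have order $p$. A large integer $n_1$ will be chosen last. Put $n_{j+1}=n_j^2$ and $m_j=\lfloor n_j^{1/20}\rfloor$.

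Let $R=\mathbb F_\ell[t,t^{-1},(1-t)^{-1}]$, and let $\rho$ be its automorphism $f(t)\mapsto f(1/(1-t))$. It has order three and cyclically permutes the valuations $\mathrm{ord}_0,\mathrm{ord}_1,\mathrm{ord}_\infty$. Let $\Lambda$ be the group of units generated by $\zeta$, $t$ and $1-t$. Put
$$H=\Lambda\rtimes\langle\rho\rangle,\qquad Q=R\rtimes H,$$
and regard $Q$ as a group of affine maps of $R$. The subgroup $R\rtimes\langle -t,1-t\rangle$ has finite index and is Baumslag's group $\Gamma_\ell$. Hence $Q$ is finitely presented and has polynomial Dehn function [13, Theorem 1.2].

Let $(\eta_1,\dots,\eta_7)=(1,1,\zeta,\rho,t,\rho(t),\rho^2(t))$ and $X=\{1,\dots,7\}\times\mathbb F_\ell^2$. Define $\varphi:F(X)\to Q$ by sending $(i,r,r')$ to the map
$$f\mapsto\eta_i(f+r')+r .$$
It is onto. The letters $(1,0,0)$ and $(2,0,0)$ and their inverses are called *special*; they have trivial image.

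A word $w$ of length $n$ is *rotating* if the linear part $\theta$ of $g=\varphi(w)$ is conjugate to $\zeta\rho$ in $H$. Then $\theta^3=\zeta^3\ne1$, so $g$ has a unique fixed point $f_w$. Hence $g$ is conjugate to $\zeta\rho$ in $Q$ and has order $p$.

The *positions* of the cyclic word $w^p$ are the gaps $s\in\mathbb Z/pn$ between its letters. Let $h_s$ be the image of the prefix of length $s$, so that $h_{s+n}=gh_s$. Put $b_s=h_s^{-1}(f_w)$. This is the fixed point of $h_s^{-1}gh_s$.

A *homothety* is a map $f\mapsto\zeta^{3k}f+r$ with $\zeta^{3k}\neq1$. A position $s$ is *regular* if:

- (a) $h_{s'}\ne h_s$ for all $s'\neq s$;
- (b) whenever $h_s^{-1}h_{s'}$ and $h_s^{-1}h_{s''}$ are distinct homotheties with the same fixed point, $s'\equiv s''\equiv s\pmod n$.

Each nonzero $f\in R$ is uniquely a unit times a polynomial $1+z_1t+z_2t^2+\cdots$ that does not vanish at $1$. Put $\mathrm{dec}_m(f)=(z_1,\dots,z_m)$.

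**Definition 4.2** (Admissible words). Let $w$ be rotating, with $n_j\le n\le2n_j$, and let $z\in\mathbb F_\ell^{m_j}$. A letter of $w^p$ is *good* for $z$ if both adjacent positions $s$ are regular and satisfy $\mathrm{dec}_{m_j}(b_s)=z$, and neither neighbouring letter is equal or inverse to it. We call $w$ *admissible of rank $j$ with message $z$* if at most $\varepsilon n$ letters in each period are not good.

The message is unique, and admissibility can be checked in polynomial time. By (a), a special letter is never good.

**Lemma 4.3.** *There are a constant $C$ and a randomized algorithm with the following property. Given $j$, a length $n\in[n_j,2n_j]$ and $z\in\mathbb F_\ell^{m_j}$, it outputs in expected polynomial time an admissible word of length $n$ with message $z$. No word is output with probability above $C\ell^{m_j}|X^\pm|^{-n}$.*

*Proof.* Put $m=m_j$ and start with a uniform word $w$ of length $n$. Its $i$-th letter acts as $f\mapsto\eta^{\pm1}(f+r_i')+r_i$. Call the sequence of indices and signs of the letters the *path*, and call $r_i,r_i'$ the *lamps*. Given the path, the lamps are independent and uniform.

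Let $M_i$ be the linear part of $h_i$, and let $u_i=M_i(1)$, a unit of $R$. Then
$$\Delta_i:=h_i(0)-h_{i-1}(0)=r_iu_{i-1}+r_i'u_i .$$
The triple of valuations of $u_i$ performs a lazy simple random walk on the triangular lattice, because the step distribution is $\rho$-invariant.

For rotating $w$ put $\sigma_s=f_w-h_s(0)$. A shift of the index by $n$ acts on $u_i$, $\Delta_i$ and $\sigma_s$ as $\theta$. Moreover $b_s=M_s^{-1}\sigma_s$, and
$$(1-\zeta^3)\sigma_s=\sum_{s<i\le s+3n}\Delta_i,\tag{1}$$
$$(1-\theta)\sigma_a=\theta\sum_{0<i\le a}\Delta_i+\sum_{a<i\le n}\Delta_i\qquad(0\le a<n).\tag{2}$$

*Step 1: the path.* Put $I=\lfloor\varepsilon n/4\rfloor$ and $\alpha=\min_{0<i<I}\mathrm{ord}_0(u_i)$. Let $\mathcal E$ be the event that $w$ is rotating and $\mathrm{ord}_0(u_i)>\alpha+m$ for $I\le i\le3n$. We claim that $\mathbb P(\mathcal E)\ge c_0>0$, with $c_0$ independent of $n$ and $\ell$.

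Consider a curve that runs from $0$ to $(-20,10,10)\sqrt n$ and back in time $I$, and then rests at $0$. By Donsker's theorem, the walk stays within $\sqrt n/2$ of it up to time $n$ with probability bounded below. The conjugacy class of $\zeta\rho$ is a coset of the finite-index normal subgroup $\{\lambda\rho(\lambda)^{-1}:\lambda\in\Lambda\}$ of $H$. So prescribing a bounded number of final steps makes $w$ rotating. Now $\alpha\le-19\sqrt n$. Since $u_{i+n}=u_n\rho(u_i)$, we also have $\mathrm{ord}_0(u_i)\ge-3\sqrt n$ for $I\le i\le3n$. The abstract group $H$ does not depend on $\ell$, and the claim follows.

*Step 2: the message.* Assume $\mathcal E$ and put $\beta=\min_i\mathrm{ord}_1(u_i)$. Since $\mathrm{ord}_0(u_i)$ changes by at most one at each step, we can choose $i_0,\dots,i_m\in(0,I)$ with $\mathrm{ord}_0(u_{i_k})=\alpha+k$. Reset the lamps $r'_{i_0},\dots,r'_{i_m}$ to the unique solution of the triangular system
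$$\sum_{0<i\le I}\Delta_i\equiv t^\alpha(1-t)^\beta(1+z_1t+\dots+z_mt^m)\pmod{t^{\alpha+m+1}}.$$

Call $s$ *outer* if its residue modulo $n$ is not in $(0,I)$. For outer $s$, equation (1) shows that $\sigma_s$ is congruent to a nonzero scalar multiple of the right-hand side. In particular $\mathrm{ord}_0(\sigma_s)=\alpha$.

The difference $\mathrm{ord}_1(\theta^2f)-\mathrm{ord}_0(f)$ does not depend on $f$. Taking $f=u_i$ shows that it equals $\beta-\alpha$. Hence $\mathrm{ord}_1(\sigma_s)=\beta$, and so $\mathrm{dec}_m(\sigma_s)=z$. Finally, $b_s$ is a unit times $\sigma_{s+kn}$ for some $k$. Thus $\mathrm{dec}_m(b_s)=z$ for every outer $s$.

*Step 3: regularity.* Let $\xi$ be a complex primitive $p$-th root of unity. Since $9\mid p$, all eigenvalues of $\theta$ are primitive $p$-th roots of unity. So $\xi\mapsto\theta$ defines a ring homomorphism on $\mathbb Z[\xi]$.

A *dependence at $a$* is an equation
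$$\gamma(\theta)\sigma_a+\gamma'(\theta)\sigma_{a'}+\gamma''(\theta)\sigma_{a''}=0,$$
where $a,a',a''\in[0,n)$ are not all equal and $\gamma,\gamma',\gamma''$ are nonzero differences of two powers of $\xi$.

An irregular position $a$ has a dependence. If (b) fails, with ratios $\lambda_1\ne\lambda_2$, then
$$(\lambda_2-1)(\sigma_{s'}-\sigma_a)=(\lambda_1-1)(\sigma_{s''}-\sigma_a),$$
and we reduce $s',s''$ modulo $n$. If (a) fails, then $\sigma_a=\theta^k\sigma_{a'}$ with $a'\ne a$, because $g$ has order $p$. We multiply this by $1-\theta^2=(1-\theta)+(\theta-\theta^2)$ and take $a''=a'$.

By (2), a dependence gives $\sum_{i=1}^n\kappa_i(\theta)\Delta_i=0$, where each $\kappa_i$ is a signed sum of six powers of $\xi$. A nonzero $\kappa_i$ has norm at most $6^p<\ell$, so $\kappa_i(\theta)$ is invertible.

The points $a,a',a''$ cut $\mathbb Z/n$ into two or three arcs. On each arc $\kappa_i$ is constant, apart from a factor $\xi$ on passing from $n$ to $1$. At a cut point it jumps by $1-\xi$ times the total coefficient at that point. Hence it vanishes on at most one arc.

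Suppose that $\kappa_i\ne0$ on an arc of length $k$. Then $\kappa_i$ is constant on some block of at least $k/2$ indices. Let $\varrho\ge1$ be the number of values of $\mathrm{ord}_0(u_i)$ on this block. Given the path, and before the reset, the equation holds with probability at most $\ell^{-\varrho}\le\ell^{-1/2}2^{-\varrho}$. The standard estimate for the range of a random walk gives
$$\mathbb E\,2^{-\varrho}\le C_1\exp(-c_1k^{1/3}).$$

Call a dependence *long* if $\kappa_i\ne0$ on an arc longer than $n^{1/4}$. Long dependences have total probability at most $C_1n^3p^6\exp(-c_1n^{1/12})$. The reset multiplies this by at most $\ell^{m+1}$, and the product tends to zero.

For any other dependence, $\kappa_i$ vanishes on the longest arc. The remaining arcs have maximal length $k\le n^{1/4}$, so $a'$ and $a''$ lie within $2k$ of $a$. Summing over $k$, the expected number of points $a$ with such a dependence is at most $C_2p^6\ell^{-1/2}n$. These equations involve only lamps within $2n^{1/4}$ of $a$, so the reset affects $O(mn^{1/4})=o(n)$ points. The expected number of adjacent equal or inverse letters is at most $n/\ell^2+O(m)$.

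Choose $\ell$ large in terms of $p$ and $c_0$, and then $n_1$ large. By Markov's inequality, with probability at least $c_0/2$ the event $\mathcal E$ holds and the word obtained is admissible with message $z$. Repeat the trial until this happens. A single trial produces any given word with probability at most $\ell^{m+1}|X^\pm|^{-n}$, so $C=2\ell/c_0$ works. □

## 5. The group $G$

**Alphabets.** There are three kinds of *colours*: the *brick colours* $\mathbb Z/7$, the *foot colours* $x\in X$, and the *cap colour* $\infty$. A *type* is a pair of distinct colours, at least one of which is a brick colour. We take the following disjoint alphabets.

- For each type $\tau$, an alphabet $Y_\tau$ consisting of letters $a_0,a_1,a_2,a_3$ and a copy of $X$. Let $E_\tau=F(Y_\tau)$.
- One more alphabet $Y'$ of the same shape, and a letter $c$.
- For each colour $\chi$, an alphabet $Y_\chi$ consisting of two letters and a copy of $X$.

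Let $Y$ be their union. The letters of $Y_\chi$ are *private* to $\chi$, and those of $Y'\cup\{c\}$ are private to $\infty$. Extend $\varphi$ to $Y$ as follows: copies of $X$ map as $X$ does, $\varphi(c)=\zeta\rho$, and all other letters map to 1.

**Markers.** Choose $L\ge10^4$ and words $\mu_y$ ($y\in Y$) of length $L$ over $X^\pm$, with $\varphi(\mu_y)=\varphi(y)$, such that:

- (M1) no two consecutive letters of $\mu_y$ are equal or inverse;
- (M2) at most $\varepsilon L$ letters of $\mu_y$ are not special;
- (M3) no word of length at least $\varepsilon L$ occurs in two different places among the words $\mu_y^{\pm1}$.

To find them, spell $\varphi(y)$ with special letters inserted between the others. Then continue with a long word that alternates between the two special letters, with random signs.

Only now do we fix $n_1$. We take it at least $\max(L,4p/\varepsilon)$ and large enough for Lemma 4.3.

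**Planted words.** Let $\mathcal M_0,\mathcal M_1,\dots$ be a standard enumeration of nondeterministic Turing machines. Read $z\in\mathbb F_\ell^m$ as an integer in $[0,\ell^m)$, and let $\bar z\in\{0,1\}^m$ consist of its $m$ lowest binary digits. We say that $z$ is *accepted* if $\bar z=1^e0\omega$ and $\mathcal M_e$ accepts $\omega$. An admissible word is *planted* if its message is accepted.

**Annuli.** Take a planted word $w$ of length $n$ and an accepting computation $\pi$ for its message. Put $J=700pn$. Build a cylindrical wall with *bricks* $(i,k)$, where $i\in\mathbb Z/700n$ and the row $k$ satisfies $1\le k\le J$. The neighbours of $(i,k)$ are
$$(i\pm1,k),\quad(i,k\pm1),\quad(i+1,k-1),\quad(i-1,k+1).$$
Give $(i,k)$ the colour $i+3k\bmod7$. A brick and its neighbours then have distinct colours. The bricks in rows $1$ and $J$ are pentagons, each with one *outer side*. All other bricks are hexagons.

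Cut the bottom circle into $n$ blocks of 700 edges. To the $s$-th block attach a *foot*, a cell bounded by that block and one new edge labelled by the $s$-th letter $x^{\pm1}$ of $w$. Its colour is $x$. The result is an annulus with one boundary circle labelled $w$.

Call the other boundary circle $T$. The *cap* is a cell of colour $\infty$ with boundary $T^p$. We use the word *cell* for bricks, feet and caps. Every edge of the wall has a type, namely the colours of the two cells that it borders.

Project the wall vertically onto its bottom circle, and move each projected vertex back to the start of its block. Each edge then determines a path of length at most one along $w$. Let $q$ be the label of this path, written in the copy of $X$ in $Y_\tau$, where $\tau$ is the type of the edge.

Give the edge an *identifier* $\iota$, a positive word in $a_0,a_1$ that encodes $w$, $\pi$ and the edge. All identifiers of one annulus have the same length. This length is at least $1000n$ and is bounded by a fixed polynomial in $n+|\pi|$. The *code* of the edge is
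$$q\prod_{k=1}^{100}a_2a_3^ka_2\,\iota\ \in E_\tau .$$
With these labels every brick and foot has $\varphi$-trivial boundary. Also $\varphi(T)=\varphi(w)$ when $T$ is read from a suitable vertex.

We can compute a word of length at most $10n$ whose image conjugates $\zeta\rho$ to $\varphi(w)$. Indeed, by (1), dividing all lamps of $w^3$ by $1-\zeta^3$ gives a word for $f\mapsto\zeta^3f+f_w$. The remaining conjugation is by a unit $t^a(1-t)^b$ with $|a|,|b|\le n$. Write this word in $Y'$, reduce it, and append one identifier of the annulus. We obtain a word $\nu$ over $Y'$ with
$$\varphi(\nu c\nu^{-1})=\varphi(T),\qquad|\nu|\le2|\iota|.$$
Different annuli have different words $\nu$.

**The groups $K_\chi$.** The generators of $K_\chi$ are the alphabets $Y_\tau$ with $\chi\in\tau$, together with $x$ if $\chi=x$, or with $Y'\cup\{c\}$ if $\chi=\infty$. For $\chi\ne\infty$, the relators are the boundary words of all cells of colour $\chi$ in all annuli. For $\chi=\infty$, they are $c^p$ and all the words $T^{-1}\nu c\nu^{-1}$. In each case $\varphi$ induces a homomorphism $K_\chi\to Q$.

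**Lemma 5.1.**

1. *The word problem of $K_\chi$ is in NP.*
2. *The codes of type $\tau$ freely generate a subgroup of $E_\tau$, and $E_\tau$ embeds in $K_\chi$ for $\chi\in\tau$.*
3. *The subgroup of $K_\infty$ generated by the groups $E_\tau$ with $\infty\in\tau$ is defined by the cap relators $T^p$.*

*Proof.* A segment $a_2a_3^ka_2\iota a_2$ determines the code and the place in it. So a subword of a code that also occurs elsewhere has length less than $3|\iota|$, while the code is longer than $100|\iota|$. In particular the codes are a free basis of the subgroup they generate.

Each code occurs in only one relator of $K_\chi$, and only once. Consecutive codes in a relator use different alphabets. Hence a piece has length at most $11|\iota|$ in a relator of length more than $500|\iota|$. Pieces of $c^p$ have length one. The presentation therefore satisfies $C'(1/6)$. Its relators are recognizable in polynomial time, so a nondeterministic form of Dehn's algorithm proves (1).

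Let $K_\chi^\circ$ be the group obtained by using one new *code letter* for each code in place of the alphabets $Y_\tau$. Every relator other than $c^p$ involves code letters of several types, and these letters occur nowhere else. Eliminating one letter from each such relator shows that the letters of any single type freely generate a subgroup. Thus $K_\chi$ is obtained from $K_\chi^\circ$ by amalgamating each $E_\tau$ along the subgroup generated by its codes. This proves (2).

For $\chi=\infty$ the same elimination gives $K_\infty^\circ=F*F(Y')*\langle c\rangle$, where $F$ is free on the remaining code letters. The elements $T=\nu c\nu^{-1}$ generate a free product of groups of order $p$, because the $\nu$ are distinct. So the subgroup generated by all code letters is defined by the relators $T^p$. The normal form theorem for amalgams now gives (3). □

By [3, Theorem 1.1], a finitely generated group with word problem in NP embeds in a finitely presented group with polynomial Dehn function. The latter embeds in a finitely presented group with two generators [15, Chapter IV]. So $K_\chi$ lies in a two-generator finitely presented group $K_\chi^*$ in which its relators have polynomial area.

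Put $\widehat K_\chi=K_\chi^*\times Q$, and embed $K_\chi$ in it by $k\mapsto(k,\varphi(k))$. Identify $Y_\chi$ with the generators of the two factors. Choose a finite presentation of $\widehat K_\chi$ on $Y_\chi$ together with the generators of $K_\chi$. The relators of $K_\chi$ have polynomial area in it, since $Q$ has polynomial Dehn function.

**Definition 5.2.** Let
$$G=\langle\,X\cup Y\mid\text{the relators of all }\widehat K_\chi,\ \ y=\mu_y\ (y\in Y)\,\rangle .$$

Eliminating $Y$ gives a finite presentation $\langle X\mid\mathcal R\rangle$. The map $\varphi$ induces an epimorphism $G\to Q$.

**Proposition 5.3.** *A planted word $w$ is conjugate to $c$ in $G$. There is a witness whose size is bounded by a fixed polynomial in $|w|+|\pi|$.*

*Proof.* The annulus shows that $w$ is conjugate to $T$, and $T=\nu c\nu^{-1}$. There are polynomially many cells, each of polynomial length and area. □

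**Proposition 5.4.** *If $w$ is admissible and not planted, then $w^p\ne1$ in $G$.*

The next section proves this proposition.

## 6. Pictures over $G$

We use pictures, the duals of van Kampen diagrams; see [6]. A picture consists of disjoint discs on the sphere, joined by disjoint labelled and co-oriented arcs. A *loop* is an arc with both ends on one disc. Closed arcs are discarded. Our arcs are labelled by letters of $X\cup Y$ or by code letters. We allow the following discs and their mirror images:

- *power discs*, labelled $w^p$ with $w$ planted; the rank of the disc is that of $w$;
- *marker discs*, labelled $y^{-1}\mu_y$;
- *cells*, labelled by their boundary words in code letters and $X$;
- *wild discs* of colour $\chi$, labelled by any word that is trivial in $\widehat K_\chi$. Such a word may use the generators of $\widehat K_\chi$ and the code letters whose type contains $\chi$.

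A *counterexample* is a picture with one further disc $O$, of one of two kinds.

1. Its label is $w^p$, where $w$ is admissible and not planted. We then treat $O$ as a power disc.
2. Its label is a word, in the letters allowed for a wild disc of colour $\chi$, which is nontrivial in $\widehat K_\chi$. We then treat $O$ as a wild disc.

If Proposition 5.4 fails, there is a counterexample. We show that none exists.

Ignoring $O$, define the *cost* of a picture as the sum of:

- the number of $X$-letters on power discs and marker discs;
- the number of bricks in row 1;
- 101 times the number of wild discs.

A *minimal* counterexample minimizes the cost, then the number of discs, then the number of arcs.

All labels are $\varphi$-trivial; for $O$ this follows from the other discs. So each complementary region can be given a *height* in $Q$, in such a way that crossing an arc multiplies the height on the right by the image of its label. The positions of a power disc then have heights $qh_s$, for some fixed $q\in Q$.

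Two cells are *glued* along an arc if they meet there as they do in their annulus. A brick is *grounded* if it is in row 1, or if it is a brick $(i,k)$ glued to a grounded brick $(i,k-1)$. A *chain* is a sequence of distinct bricks of one row, each glued to the next. A *syllable* of a cyclic word is a maximal subword whose letters have one type.

**Lemma 6.1.** *A minimal counterexample has the following properties.*

- (R1) *No arc joins two mirror-image cells or marker discs at corresponding places.*
- (R2) *A wild disc has no loop, and is not joined to a cell or another wild disc of its own colour.*
- (R3) *A wild disc other than $O$ is either joined to a marker disc by a $Y$-arc, or has a brick colour and a label with no private letters and more than 100 syllables.*
- (R4) *A chain of length $J$ contains at most $3J/4$ grounded bricks. At most $3J/4$ sides of a cap are glued to grounded bricks. Here $J$ belongs to the annulus in question.*

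*Proof.* (R1) Such a pair can be cancelled.

(R2) Two such discs of one colour can be merged into a wild disc. Suppose that a wild disc other than $O$ has a loop, so that its label is $yvy^{-1}v'$, with $v$ on the side away from $O$. The part of the picture on that side has smaller cost, so it is not a counterexample. Hence $v=1$ in $\widehat K_\chi$, and we can delete that part together with the loop. A loop at $O$ splits the picture into two smaller ones, at least one of which is a counterexample.

(R3) Let $\Pi\ne O$ be a wild disc of colour $\chi$ with no $Y$-arc to a marker disc. By (R2) it has no private letters. Its label is therefore trivial in $K_\chi$. By Lemma 5.1 it can be filled with cells of colour $\chi$ and *auxiliary discs*, which are labelled by relations of the groups $E_\tau$.

Choose the filling with the fewest cells, then the fewest auxiliary discs, then the fewest arcs. No code arc joins two cells, since they would cancel. No two auxiliary discs are joined. None has a loop, since $E_\tau$ embeds in $K_\chi$. Each has an arc to the boundary, since otherwise its label is a freely trivial word in code letters.

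Suppose that $\chi$ is a brick colour and the label has $s$ syllables. Each brick of the filling is connected to at least five different syllables, directly or through auxiliary discs. Contract each auxiliary disc into a syllable that it meets. This gives a simple bipartite planar graph, so the number $b$ of bricks satisfies $5b\le2(b+s)$. Thus $b\le s$.

Now replace $\Pi$ by the filling. An auxiliary disc that is joined to a wild disc is merged into it. Any other auxiliary disc has only code letters and is replaced by arcs. This lowers the cost, unless $\chi$ is a brick colour and $s>100$.

(R4) Close up the $p$-fold cover of the annulus with the cap and a power disc. This gives a picture $\mathcal W$ with $J$ bricks in each row. Suppose that (R4) fails. The chain or cap, with the columns below the grounded bricks, forms a tree of discs that also occurs in $\mathcal W$ or its mirror image. Replace a neighbourhood of this tree by the mirror image of its complement there. This removes more than $3J/4$ bricks of row 1 and adds fewer than $J/4$. It also adds a power disc of length $J/700$. So the cost falls. □

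Call a picture *reduced* if it satisfies (R1)–(R4). It may or may not have a disc $O$.

We will use the following form of Euler's formula. Consider a graph on the sphere with $V\geq1$ vertices in which every loop, and every pair of edges with the same ends, encloses a vertex on each side. Then it has at most $3(V-1)$ edges. We obtain such graphs from sets of arcs by merging *parallel* arcs, that is, arcs which bound a digon containing no vertex.

**Lemma 6.2.** *Let a reduced picture have $F$ marker discs. Then it has at most $70F$ bricks in row 1, and at most $2F$ feet and wild discs other than $O$. If $F=0$, it has no cells and no wild discs other than $O$.*

*Proof.* Form a graph from the arcs that are not labelled by $X$. Its vertices are the bricks and the following *large* vertices: feet, caps, marker discs, wild discs and $O$. If $O$ is absent, use an isolated vertex in its place. There are no loops.

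Discs of different colours share at most one type, and consecutive sides of a cell have different types. So the sides of a cell give distinct edges. For the same reason, a wild disc of the second kind in (R3) has degree more than 100.

Let $U$ be the number of large vertices other than $O$. The outer side of a pentagon ends at a large vertex. Let $S$ be the number of all the other edge ends at large vertices. Bricks have degree 6, except that pentagons have degree 5. Euler's formula therefore gives
$$S\le6U.\tag{3}$$

A *defect* is a side of a brick that is neither outer nor glued. By (R1) it ends at a wild disc, so there are at most $S$ defects.

Fix one annulus. Let $D$ be the number of defects on its bricks, and let $A_k$ be the number of its grounded bricks in row $k$. The column above a brick of row 1 reaches row $J$ or ends at a defect, so $A_k\ge A_1-D$. Each ungrounded brick lies above a defect in its column, so each row has at most $D$ ungrounded bricks.

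The bricks of row $k$ fall into closed chains and $c_k$ maximal chains that are not closed. The latter end at defects, so $\sum_kc_k\le D$. A closed chain that winds $r$ times around the annulus changes heights by a conjugate of $\varphi(w)^r$. Hence $p\mid r$, and its length is divisible by $J$.

Cut all chains into pieces of length $J$, leaving at most one shorter piece in each chain that is not closed. By (R4), a full piece has at most three times as many grounded bricks as ungrounded ones. So
$$A_1-D\le A_k\le3D+Jc_k .$$
Averaging over the $J$ rows gives $A_1\le5D$. Summing over all annuli, row 1 contains at most $5S$ bricks.

We now bound $U$.

- Each of the 700 code sides of a foot is glued to a brick of row 1 or is counted in $S$. So there are at most $6S/700$ feet.
- By (R4), at least $J/4$ of the columns below a cap stop at an end counted in $S$. So there are at most $S/1000$ caps.
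- There are at most $F$ wild discs of the first kind in (R3). By (R2), those of the second kind meet no outer sides, so there are at most $S/100$ of them.

Thus $U\le2F+S/50$, and (3) gives $S\le14F$. The stated bounds follow. If $F=0$, then $S=U=0$. Every brick would then be grounded, and row 1 is empty. □

The next lemma uses the quotient $Q$ to control the contact between power discs. It needs no information about what lies between the arcs.

**Lemma 6.3.** *Let $\Pi,\Pi'$ be distinct power discs, for words $w,w'$ of lengths $n,n'$. Suppose that three arcs join them, that their letters on $\Pi$ are congruent modulo $3n$, and that their letters on $\Pi'$ are good. Then two of these arcs that are $3kn$ apart along $w^p$ are $3kn'$ apart along $w'^p$. If the letters on $\Pi$ are also good and the ranks are equal, then $w$ and $w'$ have the same message.*

*Proof.* Let $s,s+3k_1n,s+3k_2n$ be the positions that follow the three letters on $\Pi$. The same regions contain positions $s',s_1',s_2'$ of $\Pi'$, next to its three letters. Comparing heights gives
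$$h_{s'}'^{-1}h'_{s_i'}=h_s^{-1}g^{3k_i}h_s\qquad(i=1,2).$$
These are distinct homotheties that fix $b_s$. Since $s'$ is regular, $s_i'=s'+k_i'n'$ for some $k_i'$. Comparing linear parts gives $k_i'\equiv3k_i\pmod p$. Comparing fixed points gives $b_s=b'_{s'}$, and the last assertion follows. □

Put $P_j=2pn_j$. A power disc of rank $j$ has length between $P_j/2$ and $P_j$.

The arcs joining two power discs of rank $j$ cut the rest of the sphere into sectors. A sector is *occupied* if it contains $O$ or a power disc of rank at least $j$. A *strip* is a maximal set of consecutive arcs that are not separated by an occupied sector. It is *heavy* if more than $\varepsilon P_j$ of its arcs have good letters at both ends.

**Lemma 6.4.** *In a reduced picture, let $\Sigma$ be the number of $X$-letters on power discs and marker discs. Let $\Xi$ be the number of arcs in heavy strips. Then $\Sigma\le2\Xi+\Sigma/10$.*

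*Proof.* We may assume that $\Sigma>0$, so that $\Sigma\ge L$. Let $N_j$ and $N_{\ge j}$ be the numbers of power discs of rank $j$ and of rank at least $j$. Since the $P_j$ grow rapidly,
$$\sum_jP_jN_{\ge j}\le2\sum_jP_jN_j\le4\Sigma.\tag{4}$$
We divide the arcs that end at the $\Sigma$ letters into five classes.

*(i) Arcs at a letter of a power disc that is not good.* There are at most $\varepsilon\Sigma$ of these. They include all loops at power discs, since a loop gives two distinct positions with equal heights next to its ends.

*(ii) Arcs from a good letter to a marker disc.* Their labels are not special. By (M2) there are at most $\varepsilon\Sigma$ of them.

*(iii) Arcs between marker letters, and arcs from a marker letter or a good letter to a foot or wild disc.* Form a graph from all $X$-arcs except the loops at power discs. Its vertices are all discs except bricks and caps. By Lemma 6.2 it has at most $4\Sigma/L$ vertices.

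The $Y$-arc of a marker disc ends at a wild disc, and markers are reduced words. So a loop at a marker disc encloses a vertex on each side. Hence the graph has at most $12\Sigma/L$ edges.

An edge between marker discs spells a common subword of markers. By (M3) and (R1) it has fewer than $\varepsilon L$ arcs.

An edge that ends at a foot or wild disc uses only one letter $x^{\pm1}$. By (M1) it contains at most two marker letters. It contains at most one good letter. Indeed, two consecutive letters of the edge on a power disc are either neighbours, or are separated by a freely trivial subword whose end positions have equal heights.

This class therefore has at most $12\varepsilon\Sigma$ arcs.

*(iv) Arcs between good letters on discs of ranks $i<j$.* Say that the disc of rank $i$, with word of length $n$, is *spread* over the other disc if three such arcs are congruent modulo $3n$ on it. By Lemma 6.3 it then meets three different periods of the other disc. By planarity, at most $2p$ discs are spread over a given disc of rank $j$. They contribute at most $2pP_{j-1}\le\varepsilon P_j/2$ arcs to it, and so at most $\varepsilon\Sigma$ arcs in total.

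Any other pair shares at most $6n\le6P_i/p$ such arcs. There are at most $3N_{\ge i}$ adjacent pairs whose lower rank is $i$. By (4) these pairs contribute at most $72\Sigma/p\le\varepsilon\Sigma$.

*(v) Arcs between good letters on discs of equal rank.* If rank $j$ occurs, Euler's formula shows that it has at most $3(N_{\ge j}+1)\le6N_{\ge j}$ strips. By (4), the strips that are not heavy contribute at most $24\varepsilon\Sigma$.

Altogether there are at most $\Xi+40\varepsilon\Sigma$ arcs, and each has two ends. □

*Proof of Proposition 5.4.* Take a minimal counterexample. We first show that it has no heavy strip.

Suppose otherwise, and choose a heavy strip of least rank $j$, between discs $\Pi$ and $\Pi'$. Let their words have lengths $n$ and $n'$. More than $\varepsilon p/3$ of the arcs with two good ends are congruent modulo $3n$ on $\Pi$. By Lemma 6.3 the two words have the same message. So neither disc is $O$.

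Two consecutive arcs of this congruence class are $3kn$ apart on $\Pi$, with $1\le k\le2/\varepsilon$. By Lemma 6.3 they are $3kn'$ apart on $\Pi'$. Let $\Theta$ be the part of the picture between them, including one of the two arcs. It contains neither $O$ nor a power disc of rank at least $j$.

Since $3k\mid p$, we can arrange $p/3k$ copies of $\Theta$ between a copy of $\Pi$ and a copy of $\Pi'$. This gives a new picture $\mathcal S$ on the sphere. It is reduced, because each configuration excluded by (R1)–(R4) would lie in one copy of $\Theta$. By the choice of $j$, its only heavy strip joins $\Pi$ to $\Pi'$. So $2\Xi\le|\Pi|+|\Pi'|$ in $\mathcal S$, where $|\cdot|$ denotes the length of the label.

Let $\Sigma'$ be the number of $X$-letters on the power discs and marker discs in the copies of $\Theta$. Lemma 6.4 gives
$$\Sigma'\le(|\Pi|+|\Pi'|)/9 .$$
If the copies contain $F$ marker discs, then by Lemma 6.2 their total cost is at most
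$$\Sigma'+70F+202F\le2\Sigma'<|\Pi|+|\Pi'| .$$
In the original picture, take a neighbourhood of $\Pi$, $\Pi'$ and one of the two arcs. Replace it by the mirror image of its complement in $\mathcal S$. This lowers the cost, which is a contradiction.

Hence $\Xi=0$, and Lemma 6.4 gives $\Sigma=0$. So $O$ is wild and there are no marker discs or power discs. By Lemma 6.2, $O$ is the only disc. It has no loops, so its label is empty. But its label is nontrivial. Therefore no counterexample exists. □

## 7. The Conjugacy problem

Since $c^p=1$, Propositions 5.3 and 5.4 give the following criterion.

**Corollary 7.1.** *Let $w_1$ be admissible and let $w_2$ be planted. Then $w_1$ is conjugate to $w_2$ in $G$ if and only if $w_1^p=1$, and this holds if and only if the message of $w_1$ is accepted.*

Fix a machine $\mathcal M_{e_0}$ that accepts every input at once. Given a rank $j$ and a string $\bar z\in\{0,1\}^{m_j}$, we sample a pair as follows.

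1. Choose $z$ uniformly among the messages with the given $\bar z$. Choose $z'$ uniformly among the messages for which $\overline{z'}$ begins with $1^{e_0}0$.
2. Choose $n$ uniformly in $[n_j,2n_j]$.
3. Use Lemma 4.3 to produce $w_1$ of length $n$ with message $z$, and $w_2$ of length $3n_j-n$ with message $z'$.

Each string $\bar z$ comes from at least $\ell^{m_j}2^{-m_j-1}$ messages. A word determines its message, and $|B_N|=O(N|X^\pm|^N)$. We therefore have the following bound, with $C_3$ independent of $j$.

$(*)$ *If $\bar z$ is random and takes no value with probability above $\Omega\,2^{-m_j}$, then no pair is output with probability above $C_3\Omega/|B_{3n_j}|$.*

*Proof of Theorem A.* Let $A$ be recursively enumerable. Let $\langle k\rangle$ be a prefix-free code for $k$, of length $2\log_2k+O(1)$. Choose $\mathcal M_e$ so that it accepts $\langle k\rangle\omega\omega'$, where $|\omega|=k$, exactly when $\omega\in A$. If $A$ is in NP, choose it so that accepting takes time polynomial in $k$.

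Given $\omega$ of length $k$, take the least $j$ for which $m_j$ exceeds both $e_0$ and the length of $1^e0\langle k\rangle\omega$. In the NP case, require also that $m_j$ exceed the running time. Since $n_{j+1}=n_j^2$, the number $N(k)=3n_j$ is polynomially bounded. Pad $1^e0\langle k\rangle\omega$ with random bits to a string $\bar z$ of length $m_j$, and sample a pair as above.

By Corollary 7.1 the pair is conjugate exactly when $\omega\in A$. For uniform $\omega$, the bound $(*)$ applies with $\Omega=O(k^2)$. This proves (1).

In the NP case, positive instances have accepting computations of length at most $m_j\le n_j$. Proposition 5.3 then gives a witness of size at most $(3n_j)^d$, where $d$ does not depend on $A$. This proves (2). □

By Corollary 7.1, the same reductions apply to the problem of deciding whether $w^p=1$.

*Proof of Theorem B.* Let $\mathcal H$ be an undecidable recursively enumerable set of integers. Choose $\mathcal M_e$ so that it accepts $\omega$ exactly when the least $j$ with $m_j\ge|\omega|$ lies in $\mathcal H$.

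Let $S_j$ be the set of pairs of admissible words of rank $j$ and total length $3n_j$ whose strings $\bar z,\overline{z'}$ begin with $1^e0$ and $1^{e_0}0$ respectively. This set is computable from $j$. For large $j$, all its pairs are conjugate if $j\in\mathcal H$, and none is conjugate otherwise.

Apply $(*)$ to a uniform string beginning with $1^e0$, so that $\Omega=2^{e+1}$. The output lies in $S_j$. Hence $|S_j|\ge3\delta|B_{3n_j}|$, where $\delta=1/(3C_3\Omega)$.

Suppose that a partial algorithm fails only on a set of upper density less than $\delta$. For all large $j$ it is then correct on more than two thirds of $S_j$. Run it on all pairs of $S_j$ in parallel until more than half of them have received the same answer. This decides whether $j\in\mathcal H$ for all large $j$, which is impossible. □

## 8. Some general observations on the Word and Membership problems

The word problem is the membership problem for the trivial subgroup. By [12, Theorem 6.3], the words representing elements of a subgroup of infinite index have density zero. Membership in a subgroup of finite index is decided by a finite automaton. So Theorem B has no analogue for these two problems.

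Theorem C shows that an analogue of Corollary 3.1 for them would give heuristic circuits of polynomial size for every NP problem.

*Proof of Theorem C.* Let $p_s(v,v')$ be the $s$-step transition probabilities of the simple random walk on the Schreier graph of $\Gamma_0$, and let $o$ be the base vertex. Let $V$ be the set of vertices $v$ with
$$p_s(o,v)\ge\eta/(n+1)\quad\text{for some }0\le s\le n .$$
Then $|V|\le(n+1)^2/\eta$.

The automaton follows the input word in the graph while it stays in $V$. It rejects if the word leaves $V$, and otherwise accepts exactly when the word ends at $o$. It errs only on words that leave $V$ and still end at $o$. Since the walk is symmetric, these words have probability at most
$$\sum_{s=0}^n\sum_{v\notin V}p_s(o,v)\,p_{n-s}(v,o)\le\frac{\eta}{n+1}\sum_{s=0}^n\sum_vp_{n-s}(o,v)=\eta .\qquad\square$$

## References

[1] G. Amir, G. Blachar, M. Gerasimova and G. Kozma, *Probabilistic laws on infinite groups*, arXiv:2304.09144.

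[2] S. Ben-David, B. Chor, O. Goldreich and M. Luby, *On the theory of average case complexity*, J. Comput. System Sci. 44 (1992).

[3] J.-C. Birget, A. Yu. Ol'shanskii, E. Rips and M. V. Sapir, *Isoperimetric functions of groups and computational complexity of the word problem*, Ann. of Math. 156 (2002).

[4] A. Blass and Y. Gurevich, *Matrix transformation is complete for the average case*, SIAM J. Comput. 24 (1995).

[5] A. Bogdanov and L. Trevisan, *Average-case complexity*, Found. Trends Theor. Comput. Sci. 2 (2006).

[6] W. Bogley and S. Pride, *Calculating generators of $\Pi_2$*, in: Two-dimensional homotopy and combinatorial group theory, Cambridge Univ. Press, 1993.

[7] R. Gilman, *A finitely presented group whose word problem has sampleable hard instances*, arXiv:1602.02432.

[8] R. Gilman, A. Miasnikov and D. Osin, *Exponentially generic subsets of groups*, Illinois J. Math. 54 (2010).

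[9] G. Goffer and B. Greenfeld, *Probabilistic Burnside groups*, arXiv:2306.11204.

[10] R. Impagliazzo and L. Levin, *No better ways to generate hard NP instances than picking uniformly at random*, Proc. 31st FOCS, 1990.

[11] C. Jockusch and P. Schupp, *Generic computability, Turing degrees, and asymptotic density*, J. London Math. Soc. 85 (2012).

[12] I. Kapovich, A. Myasnikov, P. Schupp and V. Shpilrain, *Generic-case complexity, decision problems in group theory and random walks*, J. Algebra 264 (2003); arXiv:math/0203239.

[13] M. Kassabov and T. Riley, *The Dehn function of Baumslag's metabelian group*, arXiv:1008.1966.

[14] L. Levin, *Average case complete problems*, SIAM J. Comput. 15 (1986).

[15] R. Lyndon and P. Schupp, *Combinatorial Group Theory*, Springer, 1977.

[16] A. Myasnikov and D. Osin, *Algorithmically finite groups*, J. Pure Appl. Algebra 215 (2011).

[17] A. Miasnikov and A. Ushakov, *Generic case completeness*, arXiv:1606.01172.

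[18] A. Yu. Ol'shanskii, *Geometry of Defining Relations in Groups*, Kluwer, 1991.

[19] OpenAI, *An infinite finitely presented periodic group*, preprint, September 2026.

[20] D. Osin, *Small cancellations over relatively hyperbolic groups and embedding theorems*, Ann. of Math. 172 (2010).

[21] J. Wang, *Distributional word problem for groups*, SIAM J. Comput. 28 (1999).
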